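\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title{\bf Generalized eigenspaces associated with an Ising-like spectrum
of the superintegrable chiral Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
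\maketitle

\begin{abstract}
We study the invariant subspaces of the inhomogeneous superintegrable chiral
Potts (SCP) model in all charge sectors, without assuming completeness of the
Bethe ansatz or simplicity of the zeros of the SCP polynomial. For non-resonant
parameters, an eigenspace of the $\tau_2$-model has dimension $2^r$, where $r$
is the degree of this polynomial. We show that other multiplets must merge with
it whenever zeros collide, and we express the character of the resulting
generalized eigenspace through intersection numbers. A zero of order
$m=1,2,3,4,\ldots$ contributes to its dimension at least the Pell number
$2,5,12,29,\ldots$ in place of $2^m$, and Delannoy numbers replace the binomial
weight multiplicities. For every $N\geq3$ the bound is attained for every
pattern of finite nonzero multiple zeros. In particular, the completeness
conjecture of Nishino and Deguchi fails at special inhomogeneous parameters.
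\end{abstract}

\section{Introduction}

The transfer matrices of the $N$-state chiral Potts model commute with that of
the $\tau_2$-model \cite{BS,BBP}. At the superintegrable point their eigenvalues
fall into families with $2^r$ members, each governed by a polynomial of degree
$r$ \cite{AMPT,Bax,Tar90}. Following Nishino and Deguchi \cite{ND}, we call such
a family an Ising-like spectrum and the polynomial the SCP polynomial.

The paper \cite{ND} treats arbitrary inhomogeneous parameters in two charge
sectors. It shows that a regular Bethe state is a highest weight vector for a
loop algebra symmetry of the kind found in \cite{DFM}, with the SCP polynomial as
highest weight polynomial. It then identifies the invariant subspace of an
Ising-like spectrum with the $2^r$-dimensional multiplet of that state. This step
rests on two assumptions: the zeros of the polynomial are simple, as expected for
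generic parameters, and regular Bethe states with their descendants are complete
\cite[Conjecture 4.3]{ND}. Eigenvectors of the homogeneous chain were constructed
by Au-Yang and Perk \cite{AP} and by Roan \cite{Roan}. The related degeneracies of
the six-vertex model are studied in \cite{Korff,HGP}, and highest weight
representations with coinciding evaluation parameters in \cite{Deg}. We know of no
earlier description of the whole invariant subspace when zeros collide.

In this paper we drop both assumptions and work in every sector. The SCP transfer
matrices preserve the generalized eigenspaces $G_\Lambda$ of the $\tau_2$-model,
and these always span the sector. First, we compute $\dim G_\Lambda$ for all
parameters as the multiplicity of a solution of one determinantal equation.
Secondly, we show under a non-resonance condition that the true eigenspace
$E_\Lambda$ keeps the expected dimension $2^r$, whatever the zeros are. Thirdly,
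we compare the two. Our main result, Theorem~\ref{thm:main}, gives the character
of $G_\Lambda$ and a lower bound for it that depends only on the orders of the
zeros. Theorem~\ref{thm:sharp} shows that the bound is sharp. Thus completeness
\emph{forces} the zeros to be simple, and it can fail by a factor exponential in
the length of the chain.

We use Sklyanin's separation of variables \cite{Skl}, in a polynomial form close
to that of Mukhin, Tarasov and Varchenko \cite{MTV}. The determinantal equation is
the functional relation of \cite{BBP}, which was combined with separation of
variables for generic cyclic parameters in \cite{GIPS,GN}. Our use of exterior
powers is in the spirit of \cite{NS}. The local model that we meet is a chart of
the Hilbert scheme of points on a double line, whose components and their
multiplicities were found by Luan \cite{Luan}. Collisions of a similar kind occur
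in the nilpotent cone of the Hitchin system \cite{HH}.

Section 2 introduces the model and the SCP polynomial. Section 3 contains the two
dimension formulas. Section 4 states and proves the main theorem and ends with
examples. The appendices treat the local model and the sharpness of the bound.

\section{The $\tau_2$-model and the SCP polynomial}

\subsection{The $\tau_2$-model at the superintegrable point}

Let $N,L\geq2$, put $n=L-1$, and let $\omega$ be a primitive $N$th root of unity.
On $\C^N$ let $Zv_\sigma=\omega^\sigma v_\sigma$ and $Xv_\sigma=v_{\sigma+1}$,
where $\sigma=0,\ldots,N-1$ and $v_N=v_0$. For
$t=(t_1,\ldots,t_L)\in(\C^\times)^L$ we define on $V=(\C^N)^{\otimes L}$
\[
\cL_i(z)=\begin{pmatrix} Z_i-t_iz & -t_i^{1/2}z(1-Z_i)X_i\\
t_i^{1/2}X_i^{-1}(1-Z_i) & 1-\omega t_izZ_i\end{pmatrix},\qquad
\cL_1(z)\cdots\cL_L(z)=\begin{pmatrix}A(z)&B(z)\\C(z)&D(z)\end{pmatrix},
\]
and $\tau(z)=A(z)+D(z)$. Up to a diagonal change of basis this is the model of
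\cite{ND}, with $t_i=x_{p_i}y_{p_i}$. The $\tau(z)$ commute with each other and
with the SCP transfer matrices \cite{BS,ND}. On $|0\rangle=v_0^{\otimes L}$ the
operators $A(z)$ and $D(z)$ act as $\phi(z)$ and $\phi(\omega z)$, where
\[
\phi(z)=\prod_{i=1}^L(1-t_iz)=1+\cdots+\phi_Lz^L .
\]
We call $t$ \emph{non-resonant} if $t_i/t_j\notin\{\omega,\ldots,\omega^{N-1}\}$
for all $i,j$. Equal parameters are allowed.

Let $V_M$ be the subspace of weight $\sum_i\sigma_i=M$. It is preserved by
$\tau(z)$. We fix a charge $Q\in\{0,\ldots,N-1\}$ and work in the sector
$V^Q=\bigoplus_{M\equiv Q}V_M$; congruences of integers are modulo $N$. The
sectors of \cite{ND} are $Q=0$ and $Q\equiv-L$. Since $\cL_i$ is triangular at
$z=0$ and $z=\infty$, the eigenvalues of $\tau$ on $V^Q$ lie in the affine space
$\A\cong\C^n$ of polynomials
\[
\Lambda(z)=1+\omega^Q+\sum_{k=1}^n\Lambda_kz^k+\phi_L(1+\omega^{L+Q})z^L .
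\]
Let $E_\Lambda\subset G_\Lambda\subset V^Q$ be the joint eigenspace and the joint
generalized eigenspace of the coefficients of $\tau(z)$. Their parts of weight $M$
are $E_{\Lambda,M}$ and $G_{\Lambda,M}$.

\begin{lm}\label{lm:adj}
(i) The transpose of $\tau(z)$ is the transfer matrix of the reversed chain.
(ii) The family $\tau(z)$ is diagonalizable if all $t_i>0$, and also for all $t$
in a dense Zariski open set.
\end{lm}
\begin{proof}
Transposing each operator entry of $\cL_i$ gives $g\cL_i^{\rm t}g^{-1}$, where
$\cL_i^{\rm t}$ is the transposed $2\times2$ matrix and $g={\rm diag}(-z,1)$. This
proves (i). If $t_i>0$ and $\bar z=\omega z$, taking the adjoint of each entry
gives $Z_i^{-1}g\cL_ig^{-1}$ with
$g=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$. Hence
$\tau(z)^\dagger=\omega^{-Q}\tau(z)$ on $V^Q$ for these $z$, and the family is
diagonalizable. The set of $t$ with this property is constructible, and we have
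just seen that it is Zariski dense.
\end{proof}

\subsection{The Baxter operator}

Put $\zeta=z^N$ and $\av{f}=N^{-1}\sum_{j=0}^{N-1}f(\omega^jz)$. For
$\Lambda\in\A$ define
\[
(\cD f)(z)=\phi(\omega z)f(\omega z)+\omega^Q\phi(z)f(z/\omega)-\Lambda(z)f(z),
\qquad \dd=z^{-1}\cD .
\]
Both operators are $\C[\zeta]$-linear. The form $\av{z^{-Q}f\,\cD g}$ is symmetric
in $f$ and $g$, as a shift of $z$ by $\omega$ shows. Moreover
\begin{equation}\label{eq:mono}
\cD z^j=(\omega^j-1)(1-\omega^{Q-j})z^j+\cdots
+\phi_L(\omega^{L+j}-1)(1-\omega^{Q-j})z^{j+L}.
\end{equation}
So for $M=Q+\ell N$ the operator $\dd$ maps $\C[z]_{\leq M}$ to
$W_M=\C[z]_{\leq M+n-1}$. These are the spaces of sections of $\mathcal E(\ell)$
and $\mathcal F(\ell)$, where $\mathcal E$ and $\mathcal F$ are the direct images
of $\cO(Q)$ and $\cO(Q+n-1)$ under $z\mapsto\zeta$. Thus $\dd$ is a map
$\mathcal E\to\mathcal F$ of bundles of rank $N$ on $\PP^1$, and
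$\Delta_\Lambda(\zeta)=\det\dd$ has degree at most $n-1$. Let $Y\subset\A$ be the
scheme defined by the vanishing of its $n$ coefficients.

The substitution $f\mapsto z^Mf(1/\omega z)$ turns $\cD$ into an operator of the
same form, up to a monomial factor, with $\phi$ reversed and $Q$ replaced by
$Q+L$. Local statements at $\zeta=\infty$ therefore follow from those at $\zeta=0$.

Let $t$ be non-resonant and $\Lambda\in Y$. Let $F\neq0$ be a polynomial solution
of $\cD F=0$ of least degree $R$. It has no factor $\zeta-c$. By \eqref{eq:mono},
$\ord_0F\in\{0,Q\}$, and $R\equiv Q$ or $R\equiv-L$. Let $M_0=Q+\ell_0N$ be the
least integer $\geq R$ congruent to $Q$. Put $\theta_0=1$ if $F(0)\neq0$, and
$\theta_\infty=1$ if $R=M_0$; otherwise these numbers are $0$. Put
$\delta=\theta_0$ if $Q\neq0$, and $\delta=0$ if $Q=0$. With $z_j=\omega^jz$ we
define the \emph{SCP polynomial} and its formal degree by
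\begin{equation}\label{eq:P}
P(\zeta)=\zeta^{-\delta}\prod_{j=0}^{N-1}\phi(z_j)
\sum_{j=0}^{N-1}\frac{z_j^Q}{\phi(z_{j+1})F(z_j)F(z_{j+1})},\qquad
r=L-\ell_0-\Big\lceil\frac{R+L}{N}\Big\rceil-\delta .
\end{equation}
For $Q=0$ this is, up to a constant, the polynomial $P^-_{\rm D}$ of
\cite[Proposition 4.2]{ND}. We regard $P$ as a form of degree $r$. Its order at
$p\in\PP^1$ is denoted by $m_p$, so that $m_\infty=r-\deg P$. Since
$\lceil(R+L)/N\rceil=\ell_0+\lceil(Q+L)/N\rceil-1+\theta_\infty$,
\begin{equation}\label{eq:const}
2\ell_0+r+\theta_0+\theta_\infty\quad\text{depends only on $N$, $L$ and $Q$.}
\end{equation}

\begin{lm}\label{lm:coker}
Let $t$ be non-resonant and $\Lambda\in Y$.
\begin{enumerate}
\item[(i)] The polynomial solutions of $\cD f=0$ form $\C[\zeta]F$. The corank of
$\dd$ is at most $2$ at every point. It is $1$ at $0$ if $Q=0$, and at $\infty$ if
$Q\equiv-L$.
\item[(ii)] $P$ is a nonzero polynomial. The sheaf $\cC=\coker\dd$ is the direct
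sum of a line bundle and a torsion sheaf, whose length at $p$ is $m_p$.
\item[(iii)] For $M=M_0+kN$ with $k\geq0$, the space
$\cC_M=W_M/\dd\,\C[z]_{\leq M}$ equals $H^0(\cC(\ell_0+k))$ and has dimension
$n+k$. Moreover $r\leq n$.
\end{enumerate}
\end{lm}
\begin{proof}
At $\zeta\neq0$ we use the values $f(z_j)$ as coordinates. Then $\cD f=0$ is a
cyclic three-term recurrence. If no $\phi(z_j)$ vanishes, it has at most two
independent solutions. If $\phi(z_0)=0$, the other $\phi(z_j)$ are nonzero by
non-resonance, and $f(z_0)$ determines $f$. Hence $\dd$ has generic rank $N-1$. At
$\zeta=0$ the vectors $\dd z^j$ with $0<j<N$, $j\neq Q$, are independent by
\eqref{eq:mono}. This proves (i).

The kernel sheaf is $\cO(-\ell_0)$. Both $\cO(k)$ and $\mathcal E(\ell_0+k)$ have
$H^1=0$, and so does the image of the latter. This gives the equality in (iii).
The dimension is $(M+n)-(M+1)+(k+1)=n+k$.

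By symmetry, the left kernel of $\dd$ is spanned by
$F^*(g)=\zeta^{\delta-1}\av{z^{1-Q}Fg}$. This functional is polynomial in $\zeta$
and vanishes at no finite point. The matrix $z_i^{-Q}F(z_i)\cD_{ij}F(z_j)$ is minus
the Laplacian of an $N$-cycle with weights
$w_j=z_j^{-Q}\phi(z_{j+1})F(z_j)F(z_{j+1})$. Its principal minors of size $N-1$
equal $\pm\prod_jw_j\sum_jw_j^{-1}$. So the diagonal entries of $\adj\cD$ are
$\pm\zeta^\delta Pz_j^{-Q}F(z_j)^2$. Since $\adj(z^{-1})=\pm\zeta^{-1}z$, we get
\begin{equation}\label{eq:adj}
(\adj\dd)\,g=\pm NP\,F\,F^*(g).
\end{equation}
Hence $P$ is the greatest common divisor of the minors of size $N-1$, which proves
(ii) at finite points. For large $\ell$, the largest degree of $F^*$ on $W_M$ is
$\ell+\lceil(R+L)/N\rceil+\delta-2$. This is the degree of the line bundle in
$\cC(\ell)$. Comparing with $\dim\cC_M=n+\ell-\ell_0$, we find that the torsion has
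total length $r$. Finally, the line bundle in $\cC(\ell_0)$ has degree $n-r-1$. It
is a quotient of $\mathcal F(\ell_0)$, so it has $H^1=0$, and $r\leq n$.
\end{proof}

\section{Spectrum of the $\tau_2$-model}

\subsection{Separated variables}

Write $B(z)=zb(z)$, where $b(z)=\sum_{k=0}^nb_kz^k$ has commuting coefficients. Let
$S=\C[\beta_0,\ldots,\beta_n]$ and $\beta(z)=\sum_k\beta_kz^k$. Define $\pi:S\to V$
by substituting $b_k$ for $\beta_k$ and applying the result to $|0\rangle$. The
specialization $\beta(z)=\prod_{j=1}^n(z-y_j)$ identifies the part $S_M$ of degree
$M$ with the symmetric polynomials in $y_1,\ldots,y_n$ of degree at most $M$ in
each variable. Put $S^Q=\bigoplus_{M\equiv Q}S_M$.

Let $\cD_j$ be the operator $\cD$ acting on $y_j$. We define operators $H_k$ on
$\C(y_1,\ldots,y_n)$ by
\begin{equation}\label{eq:sov}
\sum_{k=1}^ny_j^k(H_k-\Lambda_k)=\cD_j\qquad(j=1,\ldots,n).
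\end{equation}
They do not depend on $\Lambda$. They commute by an argument of \cite{ER}: with all
$\Lambda_k=0$, we have $\sum_{k,l}y_i^ky_j^l[H_k,H_l]=[\cD_i,\cD_j]=0$ for $i\neq j$.
The sum vanishes trivially for $i=j$, and the matrix $(y_j^k)$ is invertible.

The $H_k$ also commute with multiplication by
\[
\cB(\zeta)=\prod_{j=0}^{N-1}\beta(\omega^jz)=\pm\prod_{j=1}^n(\zeta-y_j^N).
\]
The $L$ coefficients $\cB_k$ are forms of degree $N$ in the $\beta$'s with no common
zero except the origin. So $S$ and $S^Q$ are graded free modules over
$\C[\cB_0,\ldots,\cB_n]$, of ranks $N^L$ and $N^n$. Put
$\bar S=S/(\cB_0,\ldots,\cB_n)$.

\begin{prop}\label{prop:sov}
For $M\equiv Q$ the operator $H_k$ preserves $S_M$, and $\pi$ intertwines it with
the coefficient of $z^k$ in $\tau(z)$. If $t$ is non-resonant, $\pi$ induces an
isomorphism $\bar S\cong V$.
\end{prop}
\begin{proof}
Let $f(z)=\prod_{i=1}^M(z-\xi_i)$ have distinct nonzero roots, and put
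$\Lambda_f=\Lambda+(\cD f)/f$. The commutation relations of $A$ and $D$ with $B$
\cite[Lemma A.1]{ND} give $\tau(z)\pi(\Psi)=\pi(\Theta(z))$, where
\[
\Psi=\prod_i\beta(\xi_i),\qquad
\Theta(z)=\Lambda_f(z)\Psi-\sum_i\frac{z\Res_{\xi_i}\Lambda_f}{\xi_i(z-\xi_i)}\,
\beta(z)\prod_{l\neq i}\beta(\xi_l).
\]
The poles cancel, and $\Theta(z)-\Lambda(z)\Psi$ is a combination of
$z,\ldots,z^n$ with coefficients in $S_M$. Since $\Psi=\pm\prod_jf(y_j)$ and
$\beta(y_j)=0$, its value at $z=y_j$ is $\cD_j\Psi$. By \eqref{eq:sov} its
coefficients are $(H_k-\Lambda_k)\Psi$. Such $\Psi$ span $S_M$, so the first
assertion follows.

We use Tarasov's averaging rule \cite{Tar92}: if each entry $O(z)$ is replaced by
$\prod_jO(\omega^jz)$, the monodromy matrix becomes the product of the averaged
$L$-operators. Here these are diagonal, because $(1-Z)X$ and its transpose have
vanishing $N$th power. So $\pi$ kills the ideal $(\cB_0,\ldots,\cB_n)$. As
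$\dim\bar S=\dim V$, it remains to show that $\pi$ is surjective.

The image of $\pi$ is stable under $B$ and $D$. Write $V=\C^N\otimes V'$, mark
objects on the last $L-1$ sites by primes, and let $\cL_{ab}$ be the entries of
$\cL_1$. At $z=\omega^\sigma/t_1$,
\[
B(z)\,v_\sigma\otimes|0'\rangle
=-t_1^{1/2}z(1-\omega^{\sigma+1})\,\phi'(\omega z)\,v_{\sigma+1}\otimes|0'\rangle .
\]
The coefficient is nonzero for $\sigma\leq N-2$, by non-resonance. Hence the image
contains $\C^N\otimes|0'\rangle$. If it contains $\C^N\otimes w$, it contains
\[
B(v\otimes w)+D(\tilde v\otimes w)
=(\cL_{11}v+\cL_{21}\tilde v)\otimes B'w+(\cL_{12}v+\cL_{22}\tilde v)\otimes D'w .
\]
The linear map of $(v,\tilde v)$ that appears here is invertible at $z=0$, and so
for generic $z$. Thus the image contains $\C^N\otimes B'(z)w$. Induction on the
number of sites completes the proof.
\end{proof}

\subsection{Algebraic multiplicities}

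\begin{thm}\label{thm:alg}
For every $t\in(\C^\times)^L$ the scheme $Y$ is finite, its points are the
eigenvalues of $\tau$ on $V^Q$, and $\dim G_\Lambda=\dim_\C\cO_{Y,\Lambda}$.
\end{thm}
\begin{proof}
Each linear combination of the $H_k$ has the same characteristic polynomial on
$\bar S^Q$ as its counterpart on $V^Q$. This holds for non-resonant $t$ by
Proposition~\ref{prop:sov}, and for all $t$ by continuity. The $H_k$ have degree
zero, so their characteristic polynomials over $\C[\cB_0,\ldots,\cB_n]$ have
constant coefficients. We may therefore replace the fibre $\bar S^Q$ of $S^Q$ by
the fibre over $\cB=\pm\prod_j(\zeta-\zeta_j)$, with distinct nonzero $\zeta_j$.
This fibre is the space $(\C^N)^{\otimes n}$ of functions on the set
$\{y: y_j^N=\zeta_j\}$.

Transpose \eqref{eq:sov} and use that $(y_j^k)$ is invertible on this set. We see
that the dual of the fibre, as a $\C[\A]$-module, is
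$\bigotimes_{j=1}^n\coker\cD(\zeta_j)^{\rm t}$, with tensor product over $\C[\A]$.
Since $\deg\Delta_\Lambda<n$, the determinants of these $n$ matrices generate the
ideal of $Y$. So $Y$ is the support of the module, and it is finite.

Localize at $\Lambda\in Y$. The determinants form a system of parameters. Hence the
tensor product $\mathcal M$ of $n-1$ of the cokernels is Cohen--Macaulay of dimension
one. For such a module, the cokernel of the remaining matrix on $\mathcal M^N$ has
the same length as the cokernel of its determinant on $\mathcal M$. This follows
from \cite[Lemma A.2.6]{Ful} and additivity in $\mathcal M$. Replacing the matrices
by their determinants one at a time, we arrive at $\cO_{Y,\Lambda}$.
\end{proof}

\subsection{The eigenspaces}

\begin{thm}\label{thm:geo}
Let $t$ be non-resonant and $\Lambda\in Y$. Then $\dim E_{\Lambda,M_0+kN}=\binom rk$
for all integers $k$. In particular $\dim E_\Lambda=2^r$.
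\end{thm}
\begin{proof}
The reversed chain is non-resonant and has the same $\phi$. By
Lemma~\ref{lm:adj}(i) and Proposition~\ref{prop:sov}, it suffices to compute the
quotient of $\bar S_M$ by the images of all $H_k-\Lambda_k$. We first do this for
$S_M$.

Multiplication by the Vandermonde determinant identifies $S_M$ with
$\bigwedge^nW_M$. Solve \eqref{eq:sov} by Lagrange interpolation. Then
$(H_k-\Lambda_k)\Psi$ becomes a nonzero multiple of the antisymmetrization of
$\dd_1(v\,e_{n-k}\Psi)$. Here $\dd_1$ acts on $y_1$, while $v$ and $e_l$ are the
Vandermonde determinant and the elementary symmetric polynomials of $y_2,\ldots,y_n$.
The map
\[
S_M^{\oplus n}\to\C[y_1]_{\leq M}\otimes{\textstyle\bigwedge^{n-1}}W_M,\qquad
(\Psi_0,\ldots,\Psi_{n-1})\mapsto\sum_lv\,e_l\Psi_l
\]
is injective, because the $e_l$ are independent over the symmetric functions of all
$n$ variables. Both sides have dimension $n\binom{M+n}{n}=(M+1)\binom{M+n}{n-1}$, so
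the map is bijective. The quotient of $S_M$ is therefore $\bigwedge^n\cC_M$, where
$\cC_M=W_M/\dd\,\C[z]_{\leq M}$. It vanishes for $M<M_0$, since then
$\dim\cC_M=n-1$.

Let $M=M_0+kN$ with $k\geq0$. Choose the coordinate $\zeta$ on $\PP^1$ so that the
torsion of $\cC$ lies at finite points, and let $T$ be its $r$-dimensional space of
sections. By Lemma~\ref{lm:coker}, $\cC_M=\C[\zeta]_{\leq n+k-r-1}\oplus T$,
compatibly with multiplication by linear polynomials in $\zeta$. Thus
\[
{\textstyle\bigwedge^n}\cC_M=\bigoplus_{j=0}^r
\C[\gamma_0,\ldots,\gamma_{n-j}]_{k-r+j}\otimes{\textstyle\bigwedge^j}T .
\]
Here we have divided by the Vandermonde determinant of $n-j$ variables $\zeta_i$,
and the $\gamma$'s are the coefficients of $\gamma(\xi)=\prod_i(\xi-\zeta_i)$.

Multiplication by $\cB(\xi)$ is $\pm\bigwedge^n(\xi-\zeta)$. On the $j$th summand it
is $\pm\gamma(\xi)\chi(\xi)$, where $\chi(\xi)=\bigwedge^j(\xi-\zeta|_T)$ is monic in
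$\xi$ with commuting coefficients. Because $\chi$ is monic, the coefficients of
$\gamma\chi$ generate the same ideal as those of $\gamma$. After dividing by the
$\cB_k$, only the summand with $k-r+j=0$ survives. It is $\bigwedge^{r-k}T$.
\end{proof}

\section{Generalized eigenspaces and the Ising-like spectrum}

\subsection{Merging of multiplets}

Define
\[
d_m(s)=\sum_{k}\binom{m-k}{k}s^k(1+s)^{m-2k},\qquad\text{so that}\quad
d_m=(1+s)d_{m-1}+s\,d_{m-2}.
\]
For example, $d_2=1+3s+s^2$ and $d_3=1+5s+5s^2+s^3$. The coefficients are the
Delannoy numbers, and $d_m(1)=1,2,5,12,29,\ldots$ for $m\geq0$ are the Pell numbers.

Put $\varepsilon_p=1$ for $p\in\{0,\infty\}$, and $\varepsilon_p=\theta_p=0$ for
all other $p$. A \emph{type} $\kappa$ assigns to each zero $p$ of $P$ integers
$k_p\geq0$ and $0\leq\eta_p\leq\varepsilon_p$ with $2k_p+\eta_p\leq m_p$. We write
$|\kappa|=\sum_p(2k_p+\eta_p)$ and $h(\kappa)=\sum_p(k_p+\eta_p\theta_p)$.

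\begin{thm}\label{thm:main}
Let $t$ be non-resonant, and let $\Lambda$ be an eigenvalue of $\tau$ in any sector.
Then
\begin{equation}\label{eq:char}
\sum_j\dim G_{\Lambda,M_0+jN}\,s^j=\sum_\kappa\mu_\kappa\,s^{h(\kappa)}(1+s)^{r-|\kappa|},
\end{equation}
where the $\mu_\kappa$ are the intersection numbers defined in
Section~\ref{sec:proof}. They satisfy
\begin{equation}\label{eq:mu}
\mu_\kappa\geq\prod_p\binom{m_p-\eta_p-k_p}{k_p}.
\end{equation}
Under a generic small change of $t$, the eigenvalue $\Lambda$ splits into
$\sum_\kappa\mu_\kappa$ eigenvalues, of which $\mu_\kappa$ have type $\kappa$ and
multiplicity $2^{r-|\kappa|}$. In particular, coefficient by coefficient,
\begin{equation}\label{eq:bound}
\sum_j\dim G_{\Lambda,M_0+jN}\,s^j\ \geq\
\prod_p\big(d_{m_p}(s)+\varepsilon_p\,s^{\theta_p}d_{m_p-1}(s)\big).
\end{equation}
\end{thm}

The corresponding series for $E_\Lambda$ is $\prod_p(1+s)^{m_p}$. Zeros at $0$ or
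$\infty$ do not occur when $Q\equiv L\equiv0$. In other sectors such a zero of order
$1,2,3,\ldots$ contributes at least the factor $3,7,17,\ldots$ to $\dim G_\Lambda$.

\begin{thm}\label{thm:sharp}
Let $N\geq3$, $Q=0$ and $m_1,\ldots,m_e\geq2$. Let $L$ be a multiple of $N$ with
$L\geq N\big(2+\sum_i(m_i+1)\big)$. There is a non-resonant $t$ for which the SCP
polynomial of the reference state has zeros of orders $m_1,\ldots,m_e$, all its
other zeros are simple, and equality holds in \eqref{eq:mu} and \eqref{eq:bound}.
\end{thm}

Theorem~\ref{thm:sharp} is proved in Appendix~\ref{app:sharp}.

\subsection{Local form of the Baxter operator}\label{sec:local}

We let the $\Lambda_k$ and $t$ vary near the given values. Let $p$ be a zero of $P$
of order $m$, and let $x$ be a local coordinate at $p$. By Lemma~\ref{lm:coker}, the
corank of $\dd$ at $p$ is two.

First let $p\neq0,\infty$. Write the symmetric form $\av{z^{-Q}f\cD g}$ in a
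holomorphic frame whose last two vectors span its kernel at the base point. The
Schur complement of the invertible block is a holomorphic symmetric matrix
\[
\begin{pmatrix}\tilde b&\tilde a\\ \tilde a&\tilde c\end{pmatrix},\qquad
\Delta_\Lambda={\rm unit}\cdot(\tilde b\tilde c-\tilde a^2).
\]
At the given $(\Lambda,t)$ its determinant vanishes identically, and the least order
in $x$ of its entries is $m$. So a diagonal entry, say $\tilde b$, has order $m$.

Now let $p=0$, so that $Q\neq0$, and use the frame $1,z,\ldots,z^{N-1}$. Up to a
permutation of rows, the matrix of $\dd$ is the matrix of the symmetric form with the
rows $j\geq Q$ divided by $x=\zeta$. The block with indices $j\neq0,Q$ is invertible
at $x=0$, by \eqref{eq:mono}. Its Schur complement is holomorphic, and it becomes
symmetric when its second row is multiplied by $x$. So it has the form
\[
\begin{pmatrix}\alpha&x\tilde a\\ \tilde a&\alpha'\end{pmatrix},\qquad
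\Delta_\Lambda={\rm unit}\cdot(\alpha\alpha'-x\tilde a^2).
\]
On $Y$ we have $\alpha\alpha'=x\tilde a^2$. Hence $\alpha$ and $\alpha'$ have
different orders, and the smaller order is the least order of all entries. The
components of $F$ along $(1,z^Q)$ are proportional to $(-x\tilde a/\alpha,1)$ or to
$(1,-\tilde a/\alpha')$, according as $\alpha$ or $\alpha'$ has the smaller order.
Thus
\begin{equation}\label{eq:theta}
\theta_0=1\quad\Longleftrightarrow\quad\ord\alpha'<\ord\alpha .
\end{equation}
This holds also when $m_0=0$. Let $\tilde b$ be the diagonal entry that has order $m$
at the given $(\Lambda,t)$, and let $\tilde c$ be the other one. The point $\infty$
is treated in the same way.

In every case the Weierstrass theorems give $\tilde b={\rm unit}\cdot b_p$ and
$\tilde a\equiv a_p$ modulo $b_p$. Here $b_p$ is a monic polynomial in $x$ of degree
$m_p$, and $\deg a_p<m_p$. Both depend holomorphically on $(\Lambda,t)$, and
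$(a_p,b_p)=(0,x^{m_p})$ at the given values. We obtain
\begin{equation}\label{eq:normal}
\Delta_\Lambda\equiv{\rm unit}\cdot x^{\varepsilon_p}a_p^2\pmod{b_p}.
\end{equation}
At a nearby point of $Y$, the entries of the $2\times2$ matrix generate the ideal of
\begin{equation}\label{eq:w}
\gcd\big(a_p,\ b_p,\ x^{\varepsilon_p}a_p^2/b_p\big).
\end{equation}
By Lemma~\ref{lm:coker}(ii), these polynomials account for all zeros of the SCP
polynomial of that point.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $r\leq n$, a form of degree $n-1$ is determined by its residues modulo the
$b_p$ and by $n-r$ further fixed linear functionals. Let $c$ be the vector of these
functionals evaluated on $\Delta_\Lambda$, and put
\[
f_t(\Lambda)=\big((a_p,b_p)_p,\,c\big)\in\C^{2r}\times\C^{n-r}.
\]
By \eqref{eq:normal}, near $\Lambda$ we have an equality of analytic spaces
\[
Y=f_t^{-1}(\cN),\qquad\cN=\prod_p\cN(m_p,\varepsilon_p)\times\{0\},\qquad
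\cN(m,\varepsilon)=\{(a,b):\ b\text{ divides }x^\varepsilon a^2\}.
\]
By Lemma~\ref{lm:N}, $\cN$ is a complete intersection of codimension $n$. It has one
component $\cN_\kappa$ for each type, with generic multiplicity $2^{r-|\kappa|}$.
Define $\mu_\kappa$ as the local intersection number of the graph of $f_t$ with
$\A\times\cN_\kappa$, the component being taken reduced. The intersection is proper,
since $Y$ is finite.

We use three standard facts on proper intersections with a smooth germ
\cite[Chapters 7, 11, 12]{Ful}, \cite[Chapter 2]{Chi}. For a complete intersection,
the length of the intersection is the sum of the intersection numbers of the
components, weighted by their generic multiplicities. Intersection numbers are
conserved in holomorphic families. An intersection number is at least the
multiplicity of the variety at the point, with equality exactly when the tangent
space of the smooth germ meets the tangent cone only in $0$.

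The first fact and Theorem~\ref{thm:alg} give
\begin{equation}\label{eq:total}
\dim G_\Lambda=\sum_\kappa2^{r-|\kappa|}\mu_\kappa .
\end{equation}
The third fact and Lemma~\ref{lm:N}(ii) give \eqref{eq:mu}. Comparing with
Theorem~\ref{thm:geo}, we see that $G_\Lambda=E_\Lambda$ is possible only if
$\kappa=0$ is the only type. This means that all zeros of $P$ are simple, finite and
nonzero.

It remains to resolve \eqref{eq:total} by weight. Take a non-resonant $t'$ close to
$t$ at which $\tau$ is diagonalizable, using Lemma~\ref{lm:adj}(ii). Let $\Lambda'$
be an eigenvalue near $\Lambda$, and mark its data by primes. By the last paragraph,
applied at $t'$, the zeros of $P'$ are simple, finite and nonzero. By \eqref{eq:w}
and Lemma~\ref{lm:N}(iii), the point $f_{t'}(\Lambda')$ lies on exactly one component
$\cN_\kappa$, and $r'=r-|\kappa|$. We call $\kappa$ the type of $\Lambda'$. Since
$\dim G_{\Lambda'}=2^{r'}$, the intersection number at $\Lambda'$ is one. By
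conservation, exactly $\mu_\kappa$ eigenvalues have type $\kappa$.

Let $p\in\{0,\infty\}$. By \eqref{eq:theta}, $\theta_p'\neq\theta_p$ exactly when $p$
is a zero of $P$ and $b_p(0)=0$ at $\Lambda'$. By Lemma~\ref{lm:N}(iii), this means
$\eta_p=1$. Now \eqref{eq:const} gives
\[
2(\ell_0'-\ell_0)=|\kappa|-\sum_p\eta_p(1-2\theta_p)=2h(\kappa).
\]
By Theorem~\ref{thm:geo}, $\Lambda'$ contributes $s^{h(\kappa)}(1+s)^{r-|\kappa|}$ to
the character. The dimension of $G_{\Lambda,M}$ is the sum of the dimensions of the
nearby $G_{\Lambda',M}$, which proves \eqref{eq:char}. Inserting \eqref{eq:mu} and
summing separately at each $p$ gives \eqref{eq:bound}. \qed

\subsection{Completeness of the Bethe ansatz}

\begin{cor}\label{cor}
For non-resonant $t$, we have $G_\Lambda=E_\Lambda$ if and only if the zeros of $P$
are simple, finite and nonzero, and $\mu_0=1$. For every $N\geq3$ there are
non-resonant parameters with $Q\equiv L\equiv0$ at which regular Bethe states and
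their loop algebra descendants do not span the sector.
\end{cor}
\begin{proof}
The first statement is \eqref{eq:total}. Regular Bethe states and their descendants
are eigenvectors of $\tau$, so the second follows from Theorem~\ref{thm:sharp}.
\end{proof}

Thus Conjecture 4.3 of \cite{ND} needs a restriction on the parameters. The block
decomposition of the SCP transfer matrices that was deduced from it holds without any
assumption if the blocks are taken to be the $G_\Lambda$. By
Lemma~\ref{lm:adj}(ii), these blocks reduce to the $2^r$-dimensional eigenspaces for
generic parameters and for positive ones, including the homogeneous chain.

The defect can be large. Let $\gcd(L,N)=1$ and $t_j=e^{2\pi\sqrt{-1}\,j/L}$, which is
non-resonant. Take $Q=0$ and $F=1$. Then $\phi=1-z^L$, and \eqref{eq:P} gives $P=N$.
So $m_\infty=r=\lfloor(N-1)L/N\rfloor$, and
\[
\dim E_\Lambda=2^r,\qquad
\dim G_\Lambda\geq d_r(1)+d_{r-1}(1)\sim\tfrac12(1+\sqrt2)^{r+1}.
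\]

We have not determined the sizes of the Jordan blocks or the loop algebra module
structure of $G_\Lambda$. Nor do we treat the individual eigenvalues of the
diagonal-to-diagonal transfer matrices \cite[Conjecture 4.5]{ND}. Sharpness is proved
only for $N\geq3$ and finite nonzero zeros.

\subsection{$N=3$ case}

Two small examples can be checked by hand. In both, $Q=0$ and $F=1$.

Let $L=2$ and $t=(1,-1)$, with $t_2^{1/2}=\sqrt{-1}$. Then $r=m_\infty=1$, and the
right-hand side of \eqref{eq:bound} is $1+2s$. On the basis $v_1\otimes v_2$,
$v_2\otimes v_1$ of $V_3$, the coefficient of $z$ in $\tau(z)$ is
\[
-3\omega^2\begin{pmatrix}1&-\sqrt{-1}\\-\sqrt{-1}&-1\end{pmatrix}.
\]
This matrix is nonzero and nilpotent, and the same coefficient annihilates
$|0\rangle$. So $\dim E_\Lambda=2$ and $\dim G_\Lambda=3$.

Let $L=3$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of $t$. Then
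$P/3=1+(e_1e_2-2e_3)\zeta+e_3^2\zeta^2$. For
$\Lambda=\phi(z)+\phi(\omega z)+uz+vz^2$, the equations of $Y$ are
\[
u(u^2+3\omega^2e_1u-6v)=0,\qquad v(v^2-3\omega e_2v+6e_3u)=0 .
\]
The origin has multiplicity $4$ unless $e_1e_2\in\{0,4e_3\}$, which is exactly the
condition for a double zero of $P$. For $t=(1,1,-2)$ we have $P=3(1+2\zeta)^2$, and
the multiplicity is $5=d_2(1)$.

\appendix
\section{The local model}

Let $\varepsilon\in\{0,1\}$. We regard $\cN(m,\varepsilon)$ as the subscheme of the
space $\C^{2m}$ of pairs $(a,b)$, with $b$ monic of degree $m$ and $\deg a<m$, defined
by the $m$ coefficients of $x^\varepsilon a^2$ modulo $b$. For
$0\leq\eta\leq\varepsilon$ and $0\leq2k\leq m-\eta$, let $\cN_{k,\eta}$ be the set of
pairs
\[
(a,b)=(uwv,\ x^\eta u^2w),
\]
where $u$ and $w$ are monic of degrees $k$ and $m-\eta-2k$, and $\deg v<k+\eta$. For
$\varepsilon=0$, part (i) below is a case of \cite{Luan}.

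\begin{lm}\label{lm:N}
(i) $\cN(m,\varepsilon)$ is a complete intersection of dimension $m$. Its components
are the $\cN_{k,\eta}$, with generic multiplicities $2^{m-\eta-2k}$.

(ii) The reduced variety $\cN_{k,\eta}$ has multiplicity $\binom{m-\eta-k}{k}$ at
$(0,x^m)$. The tangent cone of $\cN_{k,0}$ there is contained in
$\{a\in x^{m-k}\C[x],\ b-x^m\in x^k\C[x]\}$.

(iii) Let $(a,b)\in\cN(m,\varepsilon)$. Suppose that $w_0=\gcd(a,b,x^\varepsilon a^2/b)$
is squarefree, and that $w_0(0)\neq0$ if $\varepsilon=1$. Then $(a,b)$ lies on exactly
one $\cN_{k,\eta}$, and $\deg w_0=m-\eta-2k$. Moreover $\eta=1$ if and only if
$\varepsilon=1$ and $b(0)=0$.
\end{lm}
\begin{proof}
(i) Given a point, take $\eta=1$ if $\varepsilon=1$ and $b(0)=0$, and $\eta=0$
otherwise. Write $b=x^\eta u^2w$ with $w$ squarefree. Then $uw$ divides $a$, so the
$\cN_{k,\eta}$ cover the scheme. Each is the image of $\C^m$ under a finite,
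generically injective map, and they are distinct.

Near a generic point of a component, the equations split according to the roots of
$b$. A root $\rho$ of $w$ gives $a(\rho)^2=0$, which has multiplicity two. Near a root
of $u$, shifted to the origin, write the quadratic factor as $x^2+b_1x+b_0$ and the
residue of $a$ as $a_0+a_1x$, with $a_1\neq0$. The equations $a_0^2=a_1^2b_0$ and
$2a_0a_1=a_1^2b_1$ define a smooth germ. For $\eta=1$, the root $\rho$ near $0$ gives
$\rho\,a(\rho)^2=0$ with $a(\rho)\neq0$, which is also smooth.

(ii) Put $m'=m-\eta$ and $u^2w=x^{m'}+\sum_jb_jx^{m'-j}$. This polynomial has at most
$m'-k$ distinct roots. If $b_1=\cdots=b_{m'-k}=0$, the first $m'-k$ power sums of the
roots vanish, and so all roots vanish. Let $\rho$ be the largest modulus of a root. By
weighted homogeneity, $b_j=O(\rho^j)$ and
$\max_{j\leq m'-k}|b_j|\geq{\rm const}\cdot\rho^{m'-k}$ for small $\rho$. So the $b_j$
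with $j>m'-k$ are negligible compared with the others. The top $k+\eta$ coefficients of
$a$ are a unitriangular transform of those of $v$, and its other coefficients are
$o(|v|)$.

The tangent cone therefore lies in the coordinate space of $b_1,\ldots,b_{m'-k}$ and
the top $k+\eta$ coefficients of $a$. This space has dimension $m$, so the multiplicity
is the local degree of the projection onto it. That is the degree of the weighted
homogeneous map $(u,w)\mapsto(b_1,\ldots,b_{m'-k})$, namely $(m'-k)!/(k!\,(m'-2k)!)$.

(iii) On $\cN_{k,\eta}$ we have $w_0=w\gcd(uv,\,x^\eta u^2,\,x^{\varepsilon-\eta}v^2)$.
A common root of $u$ and $v$ would be a multiple root of $w_0$. So the hypotheses give
$w_0=w$, and $\deg w_0$ determines $\eta$ and $k$. If $\varepsilon=1$, $\eta=0$ and
$b(0)=0$, then $w_0(0)=0$, which is excluded.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

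Here $Q=0$, $N$ divides $L$, $F=1$ and $\Lambda=\phi(z)+\phi(\omega z)$. For
non-resonant $t$ the zeros of $P$ are those of $\psi(\zeta)=\av{1/\phi}$, with the same
orders, and $\phi$ does not vanish above them. Define
$U=\sum_{a=1}^{N-1}U_a(\zeta)z^a$ by
\[
U(\omega z)-U(z)=1/\phi(\omega z)-\psi .
\]
Let $p$ be a zero of order $m$, and put $x=\zeta-p$. Direct substitution gives
\begin{equation}\label{eq:U}
\cD U=\psi\,\big(\phi(z)-\phi(\omega z)\big)=O(x^m),\qquad
\cD(U^2)=U(\omega z)-U(z/\omega)+O(x^m).
\end{equation}
In Section~\ref{sec:local} we take a frame ending with $U$ and $1$, whose other vectors
have zero average. Then $\tilde b$ is the entry belonging to $U$.

\begin{lm}\label{lm:K}
Let
\[
K(\zeta,\zeta')=\sum_{a=1}^{N-1}(\omega^a-\omega^{-a})
\frac{U_a(\zeta)U_{N-a}(\zeta')}{\zeta-\zeta'} .
\]
It is holomorphic near each pair of zeros of $P$. Suppose that the matrix
$\big(\partial_\zeta^i\partial_{\zeta'}^jK(p,p')\big)$, with rows $(p,i)$, $0\leq i<k_p$,
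and columns $(p',j)$, $0\leq j<k_{p'}$, is nonsingular. Then equality holds in
\eqref{eq:mu} for $\kappa=(k_p)$.
\end{lm}
\begin{proof}
The numerator vanishes on the diagonal, by the symmetry $a\leftrightarrow N-a$. Let
$h=\sum_{k=1}^nh_kz^k$ be a tangent vector to $\A$ that $df_t$ maps into the tangent cone
of $\cN_\kappa$. We must show that $h=0$.

The residues \eqref{eq:normal} vanish to first order, so $dc(h)=0$ means
$d\Delta_\Lambda(h)=0$. By \eqref{eq:adj} this says $\av{h}=0$. By \eqref{eq:U}, modulo
$x^m$ the variations of $a_p$ and $b_p$ are $\av{hU}$ and $\av{hU^2}$, up to units.
Writing $k=k_p$, Lemma~\ref{lm:N}(ii) gives
\begin{equation}\label{eq:tan}
\av{hU}=O(x^{m-k}),\qquad\av{hU^2}=O(x^k).
\end{equation}
Since $\av{h}=0$, there is a rational function $g$ with $\cD g=h$ and $\av{g}=0$. On
functions of zero average, $\cD$ is invertible at every finite $\zeta$ other than the
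zeros of $P$. Near $p$, elimination of the invertible block gives
$g=\nu_pU+(\text{regular})$ with $\tilde b\,\nu_p=\av{hU}+O(x^m)$. So $\nu_p(\zeta)$ has
a pole of order at most $k$. As $\deg h<L$, \eqref{eq:mono} shows that $g$ vanishes at
infinity. Hence $g$ is the sum of its principal parts:
\[
g=\sum_{a=1}^{N-1}z^a\sum_{p'}\Res_{\zeta'=p'}
\frac{\nu_{p'}(\zeta')U_a(\zeta')}{\zeta-\zeta'}\,d\zeta' .
\]
By the symmetry of $\cD$ and \eqref{eq:U}, near $p$ we have
\[
\av{hU^2}=\av{g\,\cD(U^2)}
=\zeta\sum_{p'}\Res_{\zeta'=p'}K(\zeta,\zeta')\,\nu_{p'}(\zeta')\,d\zeta'+O(x^{m-k}).
\]
Since $m-k\geq k$, the second condition in \eqref{eq:tan} is a homogeneous linear system
for the polar coefficients of the $\nu_{p'}$. Its matrix is the given one, up to nonzero
factors. So all $\nu_{p'}$ are regular, $g=0$ and $h=0$.
\end{proof}

Choose distinct positive numbers $p_1,\ldots,p_e$. We require that, for each $i$,
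\begin{equation}\label{eq:jets}
\frac1{\phi(\omega z)}\equiv(\zeta-p_i)^{m_i}+\lambda(\omega-1)z\log\zeta
+(\omega^{-1}-1)z^{N-1}\pmod{(\zeta-p_i)^{m_i+1}} .
\end{equation}
Here $\lambda\neq0$ is so small that the right-hand side is nonzero at all points with
$z^N=p_i$. Together with $\phi(0)=1$, these conditions say
$\phi=\phi_*+z\chi(z)\prod_i(z^N-p_i)^{m_i+1}$, with $\phi_*$ fixed and $\chi$ arbitrary.

The bound on $L$ leaves at least $2N$ free coefficients in $\chi$. So the values and first
derivatives of $\phi$ can be prescribed freely on any other orbit $\{z:z^N=\zeta\}$ with
$\zeta\neq0$. For each such orbit, two zeros of $\phi$ on it, or a multiple zero of $\psi$
there, is a condition of codimension two. The orbits form a one-parameter family. Hence for
generic $\chi$ the polynomial $\phi$ has degree $L$, the corresponding $t$ is non-resonant,
and the zeros of $P$ other than the $p_i$ are simple.

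By \eqref{eq:jets}, $P$ has order exactly $m_i$ at $p_i$. To the order prescribed there,
$U_1=\lambda\log\zeta$, $U_{N-1}=1$, and the other $U_a$ vanish. The matrix of
Lemma~\ref{lm:K} involves derivatives of the $U_a$ at $p_i$ only up to order
$2k_{p_i}-1<m_i$. So it can be computed from
\[
K=\lambda(\omega-\omega^{-1})\frac{\log\zeta-\log\zeta'}{\zeta-\zeta'}
=\lambda(\omega-\omega^{-1})\int_0^\infty\frac{du}{(u+\zeta)(u+\zeta')} .
\]
The prefactor is nonzero because $N\geq3$. Apart from it, the matrix is the Gram matrix of
the linearly independent functions $\partial_p^i(u+p)^{-1}$ in $L^2(0,\infty)$. It is
therefore nonsingular for every type $\kappa$. Lemma~\ref{lm:K} gives equality in
\eqref{eq:mu}, and hence in \eqref{eq:bound}. \qed

\end{document}
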